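\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\mathfrak w}
\newcommand{\h}{\mathfrak h_\beta}

\title[Hartree-Fock type systems]{Hartree-Fock type systems:\\ synchronization and classification of nonnegative radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger equations in $\R^3$ coupled through a repulsive Coulomb potential and through cooperative powers of degree $2q-1$. For $7/4\le q<3$, any number of equations and arbitrary coupling constants, we prove that the components of every nonnegative radial solution are proportional. For the system of two equations of d'Avenia, Maia and Siciliano, this turns their theorem on ground states into the complete list of nonnegative radial solutions. Without the Coulomb term the result holds for every $1<q<3$. With it, the result can fail for $q<5/3$.
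\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Hartree-Fock method each electron occupies an orbital and moves in the Coulomb field of the total density. Replacing the exchange term by local powers leads, for $N$ real orbitals, to
\begin{equation}\label{SN}\tag{$\mathcal S^N$}
-\Delta u_i+u_i+\lambda\phi_{\mathbf u}u_i=\sum_{j=1}^N\beta_{ij}|u_j|^q|u_i|^{q-2}u_i\quad\text{in }\R^3,\qquad
\phi_{\mathbf u}:=\frac1{|x|}*\sum_{j=1}^Nu_j^2 .
\end{equation}
We always assume $\lambda\ge0$, $1<q<3$ and $\beta_{ij}=\beta_{ji}\ge0$. Solutions have components in $H^1(\R^3)$. We call a solution \emph{synchronized} if all its components are multiples of one function.

The case of two orbitals,
\begin{equation}\label{S}\tag{$\mathcal S_{\lambda,\beta}$}
\begin{cases}
-\Delta u+u+\lambda\phi_{u,v}u=|u|^{2q-2}u+\beta|v|^q|u|^{q-2}u\\
-\Delta v+v+\lambda\phi_{u,v}v=|v|^{2q-2}v+\beta|u|^q|v|^{q-2}v
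\end{cases}
\quad\text{in }\R^3,
\end{equation}
was introduced by d'Avenia, Maia and Siciliano \cite{DMS}. For $q\in(3/2,3)$, $\lambda>0$ and $\beta\ge0$ they found a \emph{ground state}, that is, a solution of least energy among the nontrivial radial ones. They used the maxima of
\[
\h(y):=y^q+(1-y)^q+2\beta y^{q/2}(1-y)^{q/2},\qquad y\in[0,1],
\]
to decide whether it has one or two nonzero components, and they studied its limits in $\beta$. Their approach builds on Ruiz's work \cite{Ruiz} on
\begin{equation}\label{E}\tag{$\mathcal E_\lambda$}
-\Delta w+w+\lambda\phi_ww=|w|^{2q-2}w\quad\text{in }\R^3 .
\end{equation}
Sun and Wu \cite{SW} later constructed solutions of \eqref{S} for $1<q<2$, also outside the radial setting. These variational results say nothing about the other positive solutions that the system might have.

This question is classical when $\lambda=0$. Ground states are then well understood \cite{Mandel}, and are constant vectors times the scalar ground state \cite{Correia,COT}. For two cubic equations, Sirakov \cite{Sir} asked whether the positive solution is unique. Wei and Yao \cite{WY} proved this for strong and for very weak coupling. See also \cite{QS} on the proportionality of components. The weak coupling range for two cubic equations is settled in a recent preprint of Chen, Liu, Wei and Yang \cite{CLWY}, which we quote from memory.

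By Kwong's theorem \cite{Kwong}, $(\mathcal E_0)$ has exactly one positive radial solution $\w_0$. For $q\in[7/4,3)$ the same holds for \eqref{E} with any $\lambda>0$ (Proposition \ref{scalar}), and we denote that solution by $\w_\lambda$. Our main result is the following.

\begin{Th}\label{main}
Let $q\in[7/4,3)$, $\lambda>0$ and $\beta\ge0$. The nontrivial nonnegative radial solutions of \eqref{S} are exactly the pairs
\begin{equation}\label{list}
\kappa_y\big(\sqrt y,\sqrt{1-y}\,\big)\,\w_{\lambda\kappa_y^2},\qquad \kappa_y:=\h(y)^{-\frac1{2q-2}},
\end{equation}
where $y\in\{0,1\}$ or $y\in(0,1)$ is a critical point of $\h$. Their energy is a strictly decreasing function of $\h(y)$. Let $(\mathfrak z_\beta,\mathfrak z_\beta)$ be the solution given by $y=1/2$. Then:
\begin{enumerate}[label=(\roman*)]
\item if $q<2$ and $0<\beta<q-1$, there are exactly three positive radial solutions, namely two ground states and $(\mathfrak z_\beta,\mathfrak z_\beta)$, which has larger energy;
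\item if $q>2$ and $\beta>q-1$, there are exactly three positive radial solutions, and $(\mathfrak z_\beta,\mathfrak z_\beta)$ has less energy than the other two;
\item if $q=2$ and $\beta=1$, the positive radial solutions are $(\cos\theta,\sin\theta)\w_\lambda$, $0<\theta<\pi/2$;
\item in all other cases, $(\mathfrak z_\beta,\mathfrak z_\beta)$ is the only positive radial solution.
\end{enumerate}
\end{Th}

Neither the number of equations nor the symmetry between them is needed. Theorem \ref{main} is a case of the next result.

\begin{Th}\label{general}
Let $N\ge1$ and assume that
\begin{equation}\label{range}
\lambda>0\ \text{ and }\ q\in[7/4,3),\qquad\text{or}\qquad\lambda=0\ \text{ and }\ q\in(1,3).
\end{equation}
Then every nonnegative radial solution of \eqref{SN} is synchronized. More precisely, $\mathbf c\mapsto\mathbf c\,\w_{\lambda|\mathbf c|^2}$ is a bijection from the set of $\mathbf c\in[0,\infty)^N\setminus\{0\}$ such that
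\begin{equation}\label{alg}
\sum_{j=1}^N\beta_{ij}c_j^qc_i^{q-1}=c_i,\qquad i=1,\dots,N,
\end{equation}
onto the set of nontrivial nonnegative radial solutions.
\end{Th}

For instance, if $q=2$ and $(\beta_{ij})$ is invertible, there is at most one positive radial solution. We do not know of an earlier result of this generality for $N\ge3$, even when $\lambda=0$.

When $\lambda>0$, Theorem \ref{general} does not extend to the whole interval $(3/2,3)$.

\begin{Th}\label{counter}
Let $q\in[3/2,5/3)$, $N=2$ and $\beta_{12}=0$. There are $\lambda,\beta_{11},\beta_{22}>0$ for which \eqref{SN} has a positive radial solution that is not synchronized.
\end{Th}

Ground states, however, can be described in the whole range of \cite{DMS}, with rates for the limits in $\beta$.

\begin{Th}\label{ground}
Let $q\in(3/2,3)$, $\lambda>0$, $\beta\ge0$ and $\kappa:=(\max\h)^{-1/(2q-2)}$. The ground states of \eqref{S} are exactly the pairs $\kappa(\pm\sqrt y,\pm\sqrt{1-y})\,w$, where $y$ maximizes $\h$ and $w$ is a positive ground state of $(\mathcal E_{\lambda\kappa^2})$. Moreover:
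\begin{enumerate}[label=(\roman*)]
\item if $q<2$, the ratio of the smaller to the larger component of a nonnegative ground state is $(1+o(1))\beta^{1/(2-q)}$ as $\beta\to0^+$;
\item if $q\ge7/4$, then $w=\w_{\lambda\kappa^2}$. For large $\beta$ the only nonnegative ground state is $(\mathfrak z_\beta,\mathfrak z_\beta)$, and
\[
(1+\beta)^{\frac1{2q-2}}\mathfrak z_\beta=\w_0+O\big(\beta^{-\frac1{q-1}}\big)\quad\text{in }H^1(\R^3)\text{ as }\beta\to+\infty .
\]
\end{enumerate}
\end{Th}

Let us comment on the proofs and on what they leave out.

We attach to each component a Pohozaev function $J_i$ of the kind used for scalar uniqueness problems by Yanagida \cite{Yan} and by Shioji and Watanabe \cite{ShW}. A weighted Pohozaev functional is also the main tool of \cite{CLWY}. Here two obstacles arise. The potential depends on the solution, and the coupling transfers amounts of unknown sign between the $J_i$. We overcome the first by showing that $\sum_iJ_i>0$, using the Poisson equation and a lower bound on the decay of the density. For the second we form a weighted sum of the $J_i$. Its weights are ordered like the decay rates of the components, and are averaged whenever two rates meet. This sum is monotone and vanishes at both ends, which forces all the rates to coincide. Theorem \ref{ground} instead adapts the argument of \cite{Correia} to the setting of \cite{DMS}.

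We do not decide whether Theorem \ref{general} holds for $5/3\le q<7/4$ and $\lambda>0$. Theorem \ref{counter} does not prescribe $\beta_{11}=\beta_{22}$, so Theorem \ref{main} may remain true for $3/2<q<7/4$. In that range we only prove Theorem \ref{ground} and Remark \ref{largebeta}. As in \cite{DMS}, nonradial solutions are not considered.

The paper is organized as follows. Section \ref{s2} contains the preliminaries and Section \ref{s3} the Pohozaev functions. Synchronization is proved in Section \ref{s4}. Section \ref{s5} treats the scalar equation and completes the proof of Theorem \ref{general}. Theorems \ref{main} and \ref{ground} are proved in Section \ref{s6}, and Theorem \ref{counter} in Section \ref{s7}. Two elementary inequalities are checked in Appendix \ref{app}.

\subsection*{Notations}
\begin{itemize}
\item We write $p:=2q$. Integrals without limits are over $\R^3$, and $\|\cdot\|_s$ is the $L^s$ norm.
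\item $H^1_{\rm r}$ is the space of radial functions in $H^1(\R^3)$.
\item Radial functions are functions of $r=|x|$. A prime denotes $d/dr$ and a dot denotes $r\,d/dr$.
\end{itemize}

\section{Preliminary results}\label{s2}

The energy associated with \eqref{E} is
\[
\mathcal I_\lambda(w):=\frac12\int(|\nabla w|^2+w^2)+\frac\lambda4\int\phi_ww^2-\frac1p\int|w|^p .
\]
Let $q\in(3/2,3)$ and $w_t:=t^2w(t\,\cdot)$. We use the following facts from \cite{Ruiz}, recalled in \cite[Section 2]{DMS}. For $w\in H^1_{\rm r}\setminus\{0\}$, the map $t\mapsto\mathcal I_\lambda(w_t)$ has a unique maximum point $t_w>0$, and $t_w=1$ if $w$ is a solution. The number
\[
\mathfrak n(\lambda):=\min\{\mathcal I_\lambda(w):w\in H^1_{\rm r}\setminus\{0\},\ t_w=1\}>0
\]
is attained, and the minimizers are the ground states of \eqref{E}. The condition $t_w=1$ can be written as
\begin{equation}\label{coercive}
(4q-3)\mathcal I_\lambda(w)=(2q-3)\Big(\|\nabla w\|_2^2+\frac\lambda2\int\phi_ww^2\Big)+2(q-1)\|w\|_2^2 .
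\end{equation}
Likewise, let
\[
I(u,v):=\frac12\int(|\nabla u|^2+u^2+|\nabla v|^2+v^2)+\frac\lambda4\int\phi_{u,v}(u^2+v^2)-\frac1p\int(|u|^p+|v|^p+2\beta|uv|^q).
\]
If $(u,v)$ is a nontrivial radial solution of \eqref{S}, then $t=1$ is the unique maximum point of $t\mapsto I(u_t,v_t)$, see \cite[Section 3]{DMS}.

Now let $\mathbf u$ be a nontrivial nonnegative radial solution of \eqref{SN}. By elliptic regularity it is classical and vanishes at infinity. By the strong maximum principle each component is zero or positive. We discard the zero components, so that $u_i>0$ for all $i$.

The $u_i$ and $\phi_{\mathbf u}$ then solve an analytic elliptic system, so they are real analytic functions of $r\in[0,\infty)$. The sum $S=\sum_iu_i$ satisfies $-\Delta S+S\le CS^{p-1}$. Hence the $u_i$, and then the $u_i'$, decay exponentially.

We set
\[
\varrho^2:=\sum_iu_i^2,\qquad V:=1+\lambda\phi_{\mathbf u},\qquad Z:=r^2V,\qquad \nu:=-\frac{rV'}V,\qquad \alpha:=\frac{4\pi\lambda r^2\varrho^2}V .
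\]
By Newton's theorem, $V'\le0$ and
\begin{equation}\label{newton}
(1-\nu)V=(rV)'=1+4\pi\lambda\int_r^\infty s\varrho^2\,ds .
\end{equation}
Thus $0\le\nu<1$. The definition of $Z$ and the equation $-\Delta V=4\pi\lambda\varrho^2$ give
\begin{equation}\label{Znu}
\dot Z=(2-\nu)Z,\qquad\dot\nu=\nu^2-\nu+\alpha .
\end{equation}

\begin{Lem}\label{elementary}
For every $z>0$,
\[
\int_0^\infty\frac{e^{-z\tau}}{1+\tau}\,d\tau\ge\Big(z+1-\frac1{z+3}\Big)^{-1}
\qquad\text{and}\qquad
\Big(\frac8{z^2}-1\Big)\Big(z-\frac54\Big)<1 .
\]
\end{Lem}

The proof is in Appendix \ref{app}. The next estimate is the only information on the density that we need.

\begin{Lem}\label{density}
For $s\ge r>0$ we have $su_i(s)\ge ru_i(r)e^{-\sqrt{V(r)}(s-r)}$. Moreover, with $z:=2\sqrt Z$,
\begin{equation}\label{alpha}
\alpha<(1-\nu)\Big(z+1-\frac1{z+3}\Big).
\end{equation}
\end{Lem}

\begin{proof}
Let $f(s)=su_i(s)$ and $b=\sqrt{V(r)}$. The right-hand side of \eqref{SN} is nonnegative and $V$ is nonincreasing, so $f''\le b^2f$ on $[r,\infty)$. Hence $(f'+bf)e^{-bs}$ is nonincreasing there. It tends to zero, so it is nonnegative. Therefore $fe^{bs}$ is nondecreasing, which is the first claim.

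The same bound follows for $\varrho$. Inserting it in \eqref{newton} with $s=r(1+\tau)$, we get
\[
1-\nu>\alpha\int_0^\infty\frac{e^{-z\tau}}{1+\tau}\,d\tau ,
\]
and Lemma \ref{elementary} gives \eqref{alpha}.
\end{proof}

\section{Pohozaev functions}\label{s3}

\subsection{A differential identity}

Define
\[
X_i:=-\frac{ru_i'}{u_i},\qquad Y_i:=r^2\sum_j\beta_{ij}u_j^qu_i^{q-2},\qquad
k:=\frac{2(q-1)}{q+1}\in(0,1),\qquad c_k:=\frac{k(1-k)(2-k)}2 ,
\]
and
\begin{equation}\label{defT}
T_i:=X_i^2-(2-k)X_i+(1-k)\Big(1-\frac k2\Big)-Z+\frac{Y_i}q,\qquad J_i:=r^ku_i^2T_i,\qquad J:=\sum_iJ_i .
\end{equation}
The function $u_i^2T_i$ is a polynomial in $r$, $V$, $u_i$, $u_i'$ and the products $u_i^qu_j^q$. Since $k>0$ and the solution decays exponentially,
\begin{equation}\label{ends}
J_i(r)\to0\quad\text{as }r\to0\text{ and as }r\to\infty .
\end{equation}

\begin{Lem}\label{identity}
Let $G:=c_k-(2k-\nu)Z$. Then
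\begin{equation}\label{Jdot}
\dot J_i=r^ku_i^2G+r^{k+2}\sum_j\beta_{ij}u_i^qu_j^q(X_i-X_j).
\end{equation}
In particular, $\dot J=r^k\varrho^2G$.
\end{Lem}

\begin{proof}
The $i$-th equation reads
\begin{equation}\label{Xdot}
\dot X_i=X_i^2-X_i+Y_i-Z .
\end{equation}
Differentiating $Y_i$ we find
\[
\dot Y_i=\big(2-(2q-2)X_i\big)Y_i+qr^2\sum_j\beta_{ij}u_j^qu_i^{q-2}(X_i-X_j).
\]
We have $\dot J_i=r^ku_i^2\big(\dot T_i-(2X_i-k)T_i\big)$, and we expand the bracket using these formulas and \eqref{Znu}. The terms that involve neither $Y_i$, $Z$ nor the sum over $j$ add up to $c_k$. The coefficient of $Z$ is $\nu-2k$. The coefficient of $Y_i$ is $k-2+(k+2)/q$, which is zero by the choice of $k$. This gives \eqref{Jdot}.

The last term of \eqref{Jdot} disappears after summing over $i$, because $\beta_{ij}=\beta_{ji}$.
\end{proof}

\subsection{Positivity of the sum}

\begin{Prop}\label{positive}
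If \eqref{range} holds, then $J(r)>0$ for all $r>0$.
\end{Prop}

\begin{proof}
Since $G(0)=c_k>0$, it suffices to prove that $\dot G<0$ at every zero of $G$. Indeed, $G$ then changes sign at most once. By Lemma \ref{identity} and \eqref{ends}, $J$ first increases from zero and then decreases to zero.

If $\lambda=0$, then $G=c_k-2kr^2$ and the claim is clear. Let $\lambda>0$ and $q\ge7/4$, that is, $k\ge6/11$. Since $c_k$ is decreasing in $k\in[6/11,1)$,
\[
c_k\le\frac{240}{1331}<\frac2{11},\qquad 2k-1\ge\frac1{11}.
\]
At a zero of $G$, with $z=2\sqrt Z$, we therefore have
\begin{equation}\label{atzero}
0<1-\nu=\frac{c_k}Z-(2k-1)<\frac1{11}\Big(\frac8{z^2}-1\Big).
\end{equation}
In particular $z<3$, so \eqref{alpha} gives $\alpha<(1-\nu)(z+5/6)$. By \eqref{Znu}, and since $2k+1-5/6>5/4$,
\[
\frac{\dot G}Z=\alpha-(2k+1)(1-\nu)-(2k-1)<(1-\nu)\Big(z-\frac54\Big)-\frac1{11}.
\]
The right-hand side is negative if $z\le5/4$. If $z>5/4$, it is negative by \eqref{atzero} and Lemma \ref{elementary}.
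\end{proof}

\section{Synchronization}\label{s4}

\begin{Prop}\label{sync}
If $J>0$ on $(0,\infty)$, then $\mathbf u$ is synchronized.
\end{Prop}

\begin{proof}
We must show that all the $X_i$ coincide. Suppose that they do not.

Call $r>0$ a \emph{crossing} if $X_i(r)=X_j(r)$ for some pair with $X_i\not\equiv X_j$. The $X_i$ are analytic on $[0,\infty)$, so every bounded interval contains finitely many crossings. Denote them by $r_1<r_2<\cdots$. This list may be finite or empty. If it is empty, we put $r_1=\infty$.

\smallskip
\noindent{\bf Step 1:} \emph{Construction of the weights.}

We define $\chi_1,\dots,\chi_N$, constant between crossings, such that
\begin{equation}\label{order}
(\chi_i-\chi_j)(X_i-X_j)\ge0\qquad\text{for all }i,j .
\end{equation}
On $(0,r_1)$, let $\chi_i$ be the number of indices $j$ with $X_j<X_i$. There \eqref{order} holds, and it is strict for at least one pair.

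At a crossing $r_n$, divide the indices into classes $C$ according to the value of $X_i(r_n)$. For $i\in C$, replace $\chi_i$ by
\begin{equation}\label{average}
\chi_C:=\frac{\sum_{j\in C}\chi_ju_j^2(r_n)}{\sum_{j\in C}u_j^2(r_n)} .
\end{equation}
Let us check that \eqref{order} holds up to the next crossing. Two indices in the same class now have equal weights. Suppose next that $X_i(r_n)>X_j(r_n)$ for $i\in C$ and $j\in C'$. This strict inequality holds just before $r_n$ as well. So every old weight in $C$ is at least every old weight in $C'$, and $\chi_C\ge\chi_{C'}$. Moreover, $X_i>X_j$ until the next crossing. Thus \eqref{order} is preserved. All the weights remain in $[0,N]$.

Set
\[
\pi_i:=\frac{u_i^2}{\varrho^2},\qquad\bar\chi:=\sum_i\pi_i\chi_i,\qquad\mathcal Y:=\sum_i(\chi_i-\bar\chi)J_i .
\]

\smallskip
\noindent{\bf Step 2:} \emph{$\mathcal Y$ is nondecreasing between crossings, and strictly increasing on $(0,r_1)$.}

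Since $\dot\pi_i=-2\pi_i\big(X_i-\sum_j\pi_jX_j\big)$, we have
\[
\dot{\bar\chi}=-\sum_{i,j}\pi_i\pi_j(\chi_i-\chi_j)(X_i-X_j).
\]
The terms of \eqref{Jdot} that contain $G$ do not contribute to $\dot{\mathcal Y}$, because $\sum_i(\chi_i-\bar\chi)u_i^2=0$. Symmetrizing the other terms, we obtain
\[
\dot{\mathcal Y}=\sum_{i,j}\Big(\pi_i\pi_jJ+\frac12r^{k+2}\beta_{ij}u_i^qu_j^q\Big)(\chi_i-\chi_j)(X_i-X_j).
\]
The claim follows from $J>0$, $\beta_{ij}\ge0$ and Step 1.

\smallskip
\noindent{\bf Step 3:} \emph{The jumps of $\mathcal Y$ are nonnegative.}

Fix a crossing $r_n$, and let $\chi_i$ denote the old weights. Suppose that $i,j$ belong to the same class and $\chi_i>\chi_j$. By \eqref{order}, $X_i\ge X_j$ just before $r_n$, with equality at $r_n$. Hence $\dot X_i\le\dot X_j$ at $r_n$. At that point, \eqref{defT} and \eqref{Xdot} give
\[
q(T_i-T_j)=Y_i-Y_j=\dot X_i-\dot X_j\le0 .
\]
Thus $(\chi_i-\chi_j)(T_i-T_j)\le0$ within each class.

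The replacement \eqref{average} does not change $\bar\chi$. Therefore the jump of $\mathcal Y$ at $r_n$ equals
\[
r_n^k\sum_C\sum_{i\in C}(\chi_C-\chi_i)u_i^2T_i
=-\frac{r_n^k}2\sum_C\frac{\sum_{i,j\in C}u_i^2u_j^2(\chi_i-\chi_j)(T_i-T_j)}{\sum_{j\in C}u_j^2}\ge0 .
\]

\smallskip
By Steps 2 and 3, $\mathcal Y$ is nondecreasing and nonconstant on $(0,\infty)$. But the weights are bounded, so \eqref{ends} shows that $\mathcal Y\to0$ at both ends. This is a contradiction.
\end{proof}

\section{The case $N=1$}\label{s5}

To count the solutions we need the following scalar ingredient. We have not found it in print for arbitrary $\lambda$, so we include a proof.

\begin{Prop}\label{scalar}
Let $q\in[7/4,3)$. For every $\lambda\ge0$, equation \eqref{E} has exactly one positive radial solution $\w_\lambda$. The map $\lambda\mapsto\w_\lambda$ is of class $C^1$ from $[0,\infty)$ to $H^1_{\rm r}$, and $\mathfrak n(\lambda)=\mathcal I_\lambda(\w_\lambda)$ is increasing.
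\end{Prop}

\begin{proof}
Let $w$ be a positive radial solution. We use the notation of Section \ref{s3} with $N=1$ and $\beta_{11}=1$, and we drop the index. By Proposition \ref{positive}, $T>0$.

\smallskip
\noindent{\bf Step 1:} \emph{The second radial eigenvalue of $-\Delta f+Vf=\mu w^{p-2}f$ is larger than $p-1$.}

The spectrum is discrete, and the first eigenvalue is $1$, with eigenfunction $w$. Suppose that $f$ is a radial eigenfunction with $1<\mu\le p-1$, normalized so that $f(0)<0$. Put
\[
a:=r^2w^p,\qquad\Gamma:=r^ka,\qquad\ell:=r^2(wf'-w'f).
\]
Then $\ell'=-(\mu-1)af/w$, so $\ell>0$ for small $r>0$. Also $\Gamma'/a=r^{k-1}(k+2-pX)$. Using \eqref{Xdot} and $k+2=p(1-k/2)$, we find
\[
-\Big(\frac{\ell'}a\Big)'=(\mu-1)\frac{\ell}{r^2w^2},\qquad
-\Big(\frac{\Gamma'}a\Big)'=r^{k-2}\big(pT+(p-2)Y\big).
\]
Hence $\mathcal W:=(\ell'\Gamma-\ell\Gamma')/a$ satisfies $\mathcal W(0^+)=0$ and
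\[
\mathcal W'=r^{k-2}\ell\,\big(pT+(p-1-\mu)Y\big).
\]
So $\mathcal W$ is positive and increasing as long as $\ell>0$.

At a first positive zero of $\ell$ we would have $\mathcal W=\ell'\Gamma/a\le0$. Thus $\ell>0$ on $(0,\infty)$. On the other hand, $f$ and $f'$ are bounded, $w$ decays exponentially, and $0<X\le1+\sqrt Z$ for large $r$ by Lemma \ref{density}. Therefore $\mathcal W\to0$ at infinity, which is a contradiction.

\smallskip
\noindent{\bf Step 2:} \emph{The linearized operator has trivial kernel in $H^1_{\rm r}$.}

This operator is
\[
Lf=-\Delta f+Vf-(p-1)w^{p-2}f+2\lambda w\big(|x|^{-1}*(wf)\big).
\]
Its last term is nonnegative as a quadratic form. By Step 1, $\langle Lf,f\rangle>0$ for all $f\in H^1_{\rm r}\setminus\{0\}$ with $\int w^{p-1}f=0$.

The function $w_t$ solves $-\Delta w_t+t^2w_t+\lambda\phi_{w_t}w_t=t^{6-2p}w_t^{p-1}$. Differentiating at $t=1$, we see that $\xi:=2w+rw'$ satisfies $L\xi=-2w-2(p-3)w^{p-1}$. Hence
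\[
\langle L\xi,\xi\rangle=-\|w\|_2^2-2(p-3)\Big(2-\frac3p\Big)\|w\|_p^p<0 .
\]
If $Lf=0$ with $f\ne0$, the form of $L$ would be nonpositive on the plane spanned by $f$ and $\xi$. This is impossible, since the form is positive on a hyperplane.

\smallskip
\noindent{\bf Step 3:} \emph{Continuation to $\lambda=0$.}

For $\lambda\ge0$, the positive radial solutions are the nonzero solutions in $H^1_{\rm r}$ of
\[
w=(1-\Delta)^{-1}\big(w_+^{p-1}-\lambda\phi_ww\big).
\]
The right-hand side is a compact $C^1$ map, and the nonzero solutions are bounded away from zero by the Sobolev inequality. By Step 2, the implicit function theorem applies at each of them.

Start from a solution at $\lambda_0>0$, and follow its branch for decreasing $\lambda$. The derivative of the energy along the branch is $\frac14\int\phi_ww^2>0$. So the energy stays bounded above, and \eqref{coercive} bounds the $H^1$ norm. By compactness, the branch continues down to $\lambda=0$, where it equals $\w_0$ by \cite{Kwong}.

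The set on which two such branches agree is open and closed in $[0,\lambda_0]$, and it contains $0$. This proves uniqueness. A ground state can be taken positive, which gives existence and $\mathfrak n(\lambda)=\mathcal I_\lambda(\w_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\mathbf u$ be a nontrivial nonnegative radial solution. By Propositions \ref{positive} and \ref{sync}, $\mathbf u=\mathbf e\varrho$ for a constant unit vector $\mathbf e$. Each index with $e_i>0$ gives
\[
-\Delta\varrho+V\varrho=H\varrho^{p-1},\qquad H=\sum_j\beta_{ij}e_j^qe_i^{q-2}.
\]
So $H$ does not depend on $i$, and testing with $\varrho$ shows that $H>0$.

Put $\mathbf c=H^{-1/(p-2)}\mathbf e$ and $w=H^{1/(p-2)}\varrho$. Then $\mathbf c$ solves \eqref{alg} and $w$ solves $(\mathcal E_{\lambda|\mathbf c|^2})$. Hence $w=\w_{\lambda|\mathbf c|^2}$, by Proposition \ref{scalar} or, if $\lambda=0$, by \cite{Kwong}.

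Conversely, every solution of \eqref{alg} gives a solution of \eqref{SN}, by substitution. The map is injective because each ray from the origin contains at most one nonzero solution of \eqref{alg}.
\end{proof}

\section{The case $N=2$}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mathbf c=\kappa(\sqrt y,\sqrt{1-y})$. If $y\in\{0,1\}$, then \eqref{alg} means $\kappa=1$. If $0<y<1$, it means $\h'(y)=0$ and $\kappa^{2q-2}\h(y)=1$. So Theorem \ref{general} gives \eqref{list}. The energy of \eqref{list} is $\kappa_y^2\,\mathfrak n(\lambda\kappa_y^2)$, which is strictly increasing in $\kappa_y$.

With $e^{2s}=y/(1-y)$, the equation $\h'(y)=0$ becomes
\begin{equation}\label{sinh}
\sinh\big((q-1)s\big)=\beta\sinh s .
\end{equation}
Consider the quotient $\sinh((q-1)s)/\sinh s$ for $s>0$. It decreases strictly from $q-1$ to $0$ if $q<2$. It increases strictly from $q-1$ to $+\infty$ if $q>2$. It equals $1$ if $q=2$. This gives the number of solutions in (i)--(iv).

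Finally, $\h''(1/2)=2^{3-q}q(q-1-\beta)$. In case (ii), $1/2$ is therefore a strict local maximum, and $\h$ is smaller at the two neighbouring critical points. In case (i), $1/2$ is a strict local minimum and $\h'(0^+)=+\infty$, so the other two critical points are the global maxima. They give ground states by Theorem \ref{ground}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
The stated pairs solve \eqref{S}, and their energy is $\kappa^2\mathfrak n(\lambda\kappa^2)$.

Let $(u,v)$ be any nontrivial radial solution, with no assumption on its sign. Put $\varrho=\sqrt{u^2+v^2}$ and $w=\varrho/\kappa$. Then
\begin{equation}\label{pointwise}
|\nabla u|^2+|\nabla v|^2\ge\kappa^2|\nabla w|^2,\qquad |u|^p+|v|^p+2\beta|uv|^q\le\kappa^2w^p .
\end{equation}
Take $t=t_w$, defined with respect to $\mathcal I_{\lambda\kappa^2}$. By Section \ref{s2},
\[
I(u,v)\ge I(u_t,v_t)\ge\kappa^2\mathcal I_{\lambda\kappa^2}(w_t)\ge\kappa^2\mathfrak n(\lambda\kappa^2).
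\]
Hence the stated pairs are ground states.

If $(u,v)$ is a ground state, all these inequalities are equalities. Then $t_w=1$, and $w$ is a nonnegative scalar ground state, hence positive. Equality holds in \eqref{pointwise} as well. Since
\[
|\nabla u|^2+|\nabla v|^2=|\nabla\varrho|^2+\varrho^2\big|\nabla\big((u,v)/\varrho\big)\big|^2,
\]
the vector $(u,v)/\varrho$ is constant. Equality in the second part of \eqref{pointwise} says that $u^2/\varrho^2$ maximizes $\h$.

For (i), when $0<\beta<q-1$ the maxima of $\h$ correspond to the nonzero solutions $\pm s$ of \eqref{sinh}, and the ratio of the components is $e^{-s}$. As $\beta\to0^+$ we have $s\to+\infty$ and $\beta=(1+o(1))e^{-(2-q)s}$.

For (ii), the first claim is Proposition \ref{scalar}. For large $\beta$, the only maximum point of $\h$ is $1/2$, by \cite[Lemma 2.4]{DMS}. Then
\[
(1+\beta)^{\frac1{2q-2}}\mathfrak z_\beta=\w_{2\lambda(1+\beta)^{-1/(q-1)}},
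\]
and we conclude because $\lambda\mapsto\w_\lambda$ is $C^1$.
\end{proof}

\begin{Rem}\label{largebeta}
If $1<q<2$ and $\beta\ge q-1$, every positive radial solution of \eqref{S} has $u=v$. This follows from the usual Wronskian argument \cite{WY,QS}. With $e^s=u/v$,
\[
(r^2uv\,s')'=2r^2(uv)^q\big(\beta\sinh s-\sinh((q-1)s)\big),
\]
and the right-hand side has the sign of $s$. If $s(0)\ne0$, then $|r^2uv\,s'|$ increases for all $r$, which contradicts the decay. If $s(0)=0$, then $u=v$ by uniqueness for the initial value problem.
\end{Rem}

\section{The case $q<5/3$}\label{s7}

The idea is that a component with very little charge prefers a thin, distant shell to the region occupied by the other one.

\begin{proof}[Proof of Theorem \ref{counter}]
Here $3\le p<10/3$. Write $D(f,g):=\iint f(x)g(y)|x-y|^{-1}dx\,dy$. For $\varepsilon\in(0,1)$, minimize
\[
\int(|\nabla u|^2+\varepsilon u^2)+\varepsilon\int(|\nabla v|^2+\varepsilon v^2)+\frac12D(u^2+\varepsilon v^2,u^2+\varepsilon v^2)
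\]
over $u,v\in H^1_{\rm r}$ with $\|u\|_p=\|v\|_p=1$. The embedding $H^1_{\rm r}\subset L^p$ is compact, so there is a minimizer $(u_\varepsilon,v_\varepsilon)$ with nonnegative components. They are positive and satisfy
\[
-\Delta u_\varepsilon+(\varepsilon+\Phi)u_\varepsilon=\mu_1u_\varepsilon^{p-1},\qquad
-\Delta v_\varepsilon+(\varepsilon+\Phi)v_\varepsilon=\mu_2v_\varepsilon^{p-1},
\]
where $\Phi=|x|^{-1}*(u_\varepsilon^2+\varepsilon v_\varepsilon^2)$ and $\mu_1,\mu_2>0$. Therefore $(u_\varepsilon,\sqrt\varepsilon\,v_\varepsilon)(\cdot/\sqrt\varepsilon)$ solves \eqref{SN} with $\lambda=\varepsilon^{-2}$, $\beta_{12}=0$ and suitable $\beta_{11},\beta_{22}>0$. This solution is synchronized only if $u_\varepsilon=v_\varepsilon$. Suppose that this happens along a sequence $\varepsilon\to0$.

\smallskip
\noindent{\bf Step 1:} \emph{The limit problem.}

The minimum is bounded, and hence so are $\|\nabla u_\varepsilon\|_2$, $D(u_\varepsilon^2,u_\varepsilon^2)$ and $\mu_1$. Along a subsequence, $u_\varepsilon\rightharpoonup u$ and $\phi_{u_\varepsilon}\rightharpoonup\phi$ in $D^{1,2}(\R^3)$, with strong convergence in $L^s_{\rm loc}$ for $s<6$. Thus $\phi=\phi_u$, $u\in L^p$, $\int\phi u^2<\infty$, and
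\begin{equation}\label{limit}
-\Delta u+\phi u=\mu u^{p-1}\qquad\text{for some }\mu\ge0 .
\end{equation}

We use Lions' inequality \cite{Lions}
\[
4\pi\int u_\varepsilon^3=\int\nabla\phi_{u_\varepsilon}\cdot\nabla u_\varepsilon\le\big(4\pi D(u_\varepsilon^2,u_\varepsilon^2)\big)^{1/2}\|\nabla u_\varepsilon\|_2 .
\]
Since $\|u_\varepsilon\|_p=1$, interpolation between $L^3$ and $L^6$ gives $\|\nabla u_\varepsilon\|_2^2+D(u_\varepsilon^2,u_\varepsilon^2)\ge c_0>0$.

Now compare the minimizer $(u_\varepsilon,u_\varepsilon)$ with $(u_\varepsilon,\varphi)$, where $\varphi\in H^1_{\rm r}$ has compact support and $\|\varphi\|_p=1$. This yields
\[
c_0\le\int(|\nabla\varphi|^2+\varepsilon\varphi^2+\phi_{u_\varepsilon}\varphi^2)+\frac\varepsilon2D(\varphi^2,\varphi^2).
\]
Letting $\varepsilon\to0$, we obtain, for all compactly supported $\varphi\in H^1_{\rm r}$,
\begin{equation}\label{sobolev}
\int(|\nabla\varphi|^2+\phi\varphi^2)\ge c_0\|\varphi\|_p^2 .
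\end{equation}

\smallskip
\noindent{\bf Step 2:} \emph{$u\in L^2(\R^3)$.}

We may assume $u\ne0$. Then $\phi\ge b/r$ for $r\ge1$, with some $b>0$. Fix $R\ge1$ such that $\mu\|u\|_{L^p(\{r>R\})}^{p-2}\le c_0/2$. Let $\eta$ be a radial Lipschitz function with compact support in $\{r\ge R\}$. Testing \eqref{limit} with $\eta^2u$ gives
\[
\int\big(|\nabla(\eta u)|^2+\phi\eta^2u^2\big)=\mu\int u^{p-2}(\eta u)^2+\int|\nabla\eta|^2u^2 .
\]
By H\"older's inequality and \eqref{sobolev}, the first term on the right is at most half of the left-hand side. Hence
\[
\int\phi\eta^2u^2\le2\int|\nabla\eta|^2u^2 .
\]
Since $\int u^2/(1+r)<\infty$, a cutoff at infinity shows that we may take $\eta=\min\{(r-R)_+,M\}$, for any $M>0$.

Choose $R'>R$ such that $b(r-R)^2/r\ge4$ for $r\ge R'$. For large $M$, the last inequality gives
\[
\int_{\{R'<r<R+M\}}u^2\le\int_{\{R<r<R'\}}u^2 .
\]
The claim follows by letting $M\to\infty$.

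\smallskip
\noindent{\bf Step 3:} \emph{Conclusion.}

By Step 2 and Newton's theorem, $\phi\le C/r$. Fix $\psi\in C_c^\infty(\R)\setminus\{0\}$ and take $\varphi=\psi\big((r-R)/\sqrt R\big)$ in \eqref{sobolev}. As $R\to\infty$, the left-hand side is $O(R^{3/2})$, while the right-hand side has order $R^{5/p}$. Since $p<10/3$, this is a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{elementary}}\label{app}

Let $g(\tau)=z+4-z\tau$. A direct computation gives
\[
\int_0^\infty g\,e^{-z\tau}d\tau=\frac{z+3}z,\qquad
\int_0^\infty g^2(1+\tau)e^{-z\tau}d\tau=\frac{(z+3)(z^2+4z+2)}{z^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\frac{e^{-z\tau}}{1+\tau}\,d\tau\ge\frac{z+3}{z^2+4z+2}=\Big(z+1-\frac1{z+3}\Big)^{-1}.
\]
This is a classical bound for the exponential integral. The second inequality follows from
\[
z^2-(8-z^2)\Big(z-\frac54\Big)=\Big(z-\frac74\Big)^2\Big(z+\frac{13}4\Big)+\frac5{16}z+\frac3{64}>0 .
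\]

\end{document}
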